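# A fourth-order corresponding states formula for Small Angle Scattering from polydisperse ionic colloidal fluids

Claude

*Autonomous unpublished manuscript*

## Abstract

A closed formula for the scattering intensity of polydisperse charged hard spheres is derived from a monodisperse binary reference mixture. It applies to a class of closures of the Ornstein-Zernike equations that includes the hypernetted chain and mean spherical approximations. The short-range direct correlation functions are expanded in the particle diameters at fixed distance between the particle surfaces. Six linear problems of the reference mixture give all the coefficients, and the intensity then follows from an $11\times11$ matrix, whatever the number of components. For a nondegenerate reference solution and a narrow Schulz distribution of relative width $s$, the relative error is proved to be $O(s^4)$, uniformly in the wave vector and in the form factors. Positivity and both Stillinger-Lovett conditions hold exactly. The uniform error of the scaling approximation is shown to be generically at least of order $s$, and that of a histogram with any fixed number of components at least of order $s^2$. An extension to broad distributions converges as the inverse fourth power of the number of size classes.

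## I. Introduction

The macroions of a charged colloid differ in size and charge, and a faithful discretization of their distribution may need $p\sim100$ components. Fitting Small Angle Scattering (SAS) data then calls for many solutions of a large system of Ornstein-Zernike (OZ) equations. Closed expressions for the intensity are available when these equations are analytically solvable. Examples are hard spheres in the Percus-Yevick approximation [1,2], charged hard spheres in the mean spherical approximation (MSA) [3], and some adhesive models [4]. Highly charged particles require closures such as the hypernetted chain (HNC) one, for which two strategies are in common use.

The first relies on a monodisperse reference fluid, as in the decoupling [5] and local monodisperse [6] approximations. Gazzillo, Giacometti and coworkers improved on both with a *scaling approximation* (SA), which generates every pair correlation function by dilating a reference one [7]. Its ionic version, due to Gazzillo, Giacometti and Carsughi [8], is the starting point of this work. They found it accurate from the main peak onwards, but less so at small wave vectors.

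The second strategy replaces the distribution by a histogram of a few components, chosen by Gaussian quadrature [9]. Lado and coworkers developed it further with orthogonal polynomials in the diameters [10]. Each new distribution then needs a new self-consistent calculation. We know of no error bound for either strategy.

Expansions in the width of the distribution have been used mainly for phase equilibria [11,12]. Evans [11] also obtained the leading change of the correlations for soft potentials, taking the regularity of the expansion as an assumption. With hard cores this regularity is the main difficulty, because the correlation functions jump at a distance that depends on the diameters.

Here we compare pairs of ions at equal *gap* between their surfaces, so that the jump stays in place. We prove that the direct correlation functions then have a cubic expansion in the diameters with a fourth-order remainder. The cubic polynomial has finite rank, so the OZ equations can be inverted in closed form. The factorization of the contact phase behind this last step is familiar from the analytic theories [1,3,4,13]. What is new is its use, with a controlled error, for closures that have no analytic solution.

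Sections II and III fix the formalism and the model. Section IV gives the formula and its error bounds, and Section V gives lower bounds for the errors of the earlier methods. Section VI discusses limitations. Two Appendices contain the estimates.

## II. Scattering functions and integral equations

### A. Intensity and measurable structure factor

Let component $\alpha$ have number density $\rho_\alpha$ and real form factor $F_\alpha(q)$, and let $\rho=\sum_\alpha\rho_\alpha$. The intensity per unit volume and the measurable structure factor are

$$R(q)=\sum_{\alpha\beta}\sqrt{\rho_\alpha\rho_\beta}\,F_\alpha F_\beta S_{\alpha\beta}(q),\qquad S_M(q)=\frac{R(q)}{\sum_\alpha\rho_\alpha F_\alpha^2}.\tag{1}$$

In terms of the Fourier transforms of the total and direct correlation functions, the OZ equations read

$$S_{\alpha\beta}=\delta_{\alpha\beta}+\sqrt{\rho_\alpha\rho_\beta}\,\tilde h_{\alpha\beta},\qquad (S^{-1})_{\alpha\beta}=\delta_{\alpha\beta}-\sqrt{\rho_\alpha\rho_\beta}\,\tilde c_{\alpha\beta}.\tag{2}$$

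### B. Closures

The ions are hard spheres of diameter $\sigma_\alpha\ge\sigma_{\min}>0$ and valency $z_\alpha$, with contact distances $\sigma_{\alpha\beta}=(\sigma_\alpha+\sigma_\beta)/2$. Outside the cores their potential, in units of $k_BT$, is $z_\alpha z_\beta L_B/r$, where $L_B$ is the Bjerrum length.

We separate the Coulomb tail in the usual way [14]. Let $v(r)$ be the potential between two unit charges, each smeared smoothly over a sphere of diameter less than $\sigma_{\min}$. Then $v=L_B/r$ outside every core, and $\tilde v=4\pi L_B\omega^2(q)/q^2$, where $\omega$ is smooth and rapidly decreasing, with $\omega(0)=1$. Define

$$c^s_{\alpha\beta}=c_{\alpha\beta}+z_\alpha z_\beta v,\qquad y_{\alpha\beta}=h_{\alpha\beta}-c^s_{\alpha\beta}.$$

We consider the closures

$$c^s_{\alpha\beta}=-1-y_{\alpha\beta}\quad(r<\sigma_{\alpha\beta}),\qquad c^s_{\alpha\beta}=\Phi(y_{\alpha\beta})\quad(r>\sigma_{\alpha\beta}),\tag{3}$$

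with $\Phi$ smooth and $\Phi(0)=\Phi'(0)=0$. The HNC closure is $\Phi(y)=e^y-1-y$, and the MSA is $\Phi=0$. Throughout, "exact" refers to the solution of the full $p$-component equations (2) and (3).

Following Baxter [13], we use the even functions

$$C(r)=2\pi\int_{|r|}^\infty r'c^s(r')\,dr',\qquad -\infty<r<\infty,$$

and likewise $H$ and $Y$ for $h$ and $y$. Their one-dimensional Fourier transforms are $\tilde c^s$, $\tilde h$ and $\tilde y$. With $\theta$ the unit step and indices omitted, Eq. (3) becomes

$$C'=\theta(\sigma-|r|)\,(2\pi r-Y')+\theta(|r|-\sigma)\,N(r,Y'),\qquad N(r,u)=-2\pi r\,\Phi\!\left(-\frac{u}{2\pi r}\right).\tag{4}$$

A solution is called *regular* if $C$ and $H$ are integrable and have derivatives of bounded variation. This holds whenever $h$ and $c^s$ are bounded and integrable (Appendix A).

For a regular solution, the symmetric matrix $S(q)$ is continuous and invertible for $q>0$, and tends to the identity at infinity. No eigenvalue can change sign, so

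$$0<S(q)\le K_0\equiv1+\rho\max_{\alpha\beta}\int|H_{\alpha\beta}|\,dr.\tag{5}$$

## III. Polydisperse primitive model and reference mixture

As in Ref. [8], there are two classes of ions: identical microions (class 1) and polydisperse macroions (class 2). The letters $a,b$ denote the classes of components $\alpha,\beta$, and $\langle\cdots\rangle$ is the number average over the macroions.

The *reference mixture* has one component per class. Its densities $\rho^0_a$, diameters $\sigma^0_a$ and valencies $z^0_a$ are the total density, mean diameter and mean valency of each class. For the macroions we write

$$\sigma_\alpha=\sigma_2^0(1+\xi_\alpha),\qquad z_\alpha=z_2^0\,\frac{\zeta(\sigma_\alpha)}{\langle\zeta(\sigma)\rangle},\qquad\langle\xi\rangle=0,\tag{6}$$

and for the microions we set $\xi=0$. The function $\zeta$ is smooth and positive. Ref. [8] takes $\zeta=\sigma^2$.

Three measures of the width will appear:

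$$s=\langle\xi^2\rangle^{1/2},\qquad\mu=\langle\xi^8\rangle^{1/8},\qquad\epsilon=\max_\alpha|\xi_\alpha|.$$

By a *narrow Schulz distribution* we mean one cut to a fixed small window $|\xi|\le\epsilon_0$, with its mean readjusted, in the limit $s\to0$. The discarded fraction is exponentially small in $1/s^2$, and $\mu=O(s)$.

Replacing $\xi$ by $\lambda\xi$ in Eq. (6), with $0\le\lambda\le1$, gives a family of electroneutral fluids that joins the reference to the actual mixture. The letter $K$ denotes constants independent of $p$, $q$, $\lambda$ and the size distribution. Since no estimate involves $p$, sums may also be read as integrals over a continuous distribution.

## IV. Approximation and error bounds

### A. Correspondence law at fixed gap

Put $\ell=\sigma_{\min}/10$. Choose a smooth $\chi(r)$ that vanishes for $r<-\ell$ and satisfies $\chi(r)+\chi(-r)=1$. As a function of the gap $x=r-\sigma_{\alpha\beta}$, define

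$$\psi_{\alpha\beta}(x)=\chi(\sigma_{\alpha\beta}+x)\,C_{\alpha\beta}(\sigma_{\alpha\beta}+x).$$

Then $C(r)=\psi(r-\sigma)+\psi(-r-\sigma)$. With $\hat\psi(q)=\int\psi(x)e^{iqx}dx$, this gives the identity

$$\tilde c_{\alpha\beta}(q)=2\,\mathrm{Re}\left[e^{iq\sigma_\alpha/2}\,e^{iq\sigma_\beta/2}\,\hat\psi_{\alpha\beta}(q)\right]-z_\alpha z_\beta\tilde v(q).\tag{7}$$

Our approximation, the *gap expansion* (GE), keeps the phases and valencies in Eq. (7) exact. It replaces $\psi$ by its cubic Taylor polynomial in $\lambda$:

$$\psi^{\rm GE}_{\alpha\beta}(x)=\sum_{j=0}^3\frac{1}{j!}\,\partial_\lambda^j\psi_{\alpha\beta}(x)\Big|_{\lambda=0}=\sum_{k+l\le3}\xi_\alpha^k\,\xi_\beta^l\,\psi^{kl}_{ab}(x).\tag{8}$$

Section IV B establishes the second form and shows that the $\psi^{kl}_{ab}$ depend on the distribution only through $\langle\xi^2\rangle$ and $\langle\xi^3\rangle$.

Assign to each component a vector $\mathbf e_\alpha$ with eleven entries. Ten of them are the pairs

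$$\xi_\alpha^k\,\big(\cos(q\sigma_\alpha/2),\ \sin(q\sigma_\alpha/2)\big),$$

labelled by $(a,k)=(1,0),(2,0),(2,1),(2,2),(2,3)$ and set to zero unless $\alpha$ belongs to class $a$. The last entry is $z_\alpha$.

Eqs. (7) and (8) then give $\tilde c^{\rm GE}_{\alpha\beta}=\mathbf e_\alpha^T\mathsf A\,\mathbf e_\beta$. The matrix $\mathsf A(q)$ has the blocks

$$\mathsf A_{ak,bl}=2\begin{pmatrix}\mathrm{Re}\,\hat\psi^{kl}_{ab}&-\mathrm{Im}\,\hat\psi^{kl}_{ab}\\-\mathrm{Im}\,\hat\psi^{kl}_{ab}&-\mathrm{Re}\,\hat\psi^{kl}_{ab}\end{pmatrix},$$

and its last row and column contain only the diagonal entry $-\tilde v$.

Let $\mathsf E$ be the matrix with columns $\sqrt{\rho_\alpha}\,\mathbf e_\alpha$. Eq. (2) yields

$$S^{\rm GE}=(1-\mathsf E^T\mathsf A\mathsf E)^{-1}=1+\mathsf E^T(1-\mathsf A\mathsf E\mathsf E^T)^{-1}\mathsf A\mathsf E,$$

and therefore

$$\boxed{\,R^{\rm GE}(q)=\sum_\alpha\rho_\alpha F_\alpha^2+\mathbf f^T(1-\mathsf A\Omega)^{-1}\mathsf A\,\mathbf f\,}\tag{9}$$

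with

$$\mathbf f=\sum_\alpha\rho_\alpha F_\alpha\mathbf e_\alpha,\qquad\Omega=\sum_\alpha\rho_\alpha\mathbf e_\alpha\mathbf e_\alpha^T.$$

Eq. (9) takes the place of the SA formula of Ref. [8]. It contains only single sums over the distribution, whereas the SA needs a double sum.

### B. Coefficients from the binary mixture

Eq. (4) maps $Y$ to $C$, and Eq. (2) maps $C$ to $Y=H-C$. Calling their composition $T_\lambda$, we have to solve $Y=T_\lambda(Y)$.

For matrices of functions we use the product $(AB)_{\alpha\beta}=\sum_\nu\rho_\nu A_{\alpha\nu}*B_{\nu\beta}$, where $*$ is convolution on the line. A variation $E$ of $Y$ produces a variation $W=M(E)$ of $C$, given entry by entry by

$$W'=mE',\qquad m=-\theta(\sigma-|r|)+\theta(|r|-\sigma)\,\Phi'(y).$$

The derivative of $T$ is then

$$T'E=HW+WH+HWH.\tag{10}$$

At $\lambda=0$, both $H$ and $m$ depend only on the classes. Decompose

$$E_{\alpha\beta}=E^{0}_{ab}+E^{1}_{\alpha b}+E^{1}_{\beta a}+E^{2}_{\alpha\beta},\tag{11}$$

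where each term has zero class average over each of its Greek indices. Multiplication by $H$ on such an index gives zero. Hence $L=1-T'$ is block diagonal:

- On $E^0$ it is the Jacobian $L_0$ of the binary equations.
- On $E^1$ it acts, for each macroion component separately, as $(L_1E)_b=E_b-\sum_a\rho_a^0\,M_{2a}(E_a)*H^0_{ab}$.
- On $E^2$ it is the identity.

We call the reference solution *nondegenerate* if $L_0$ and $L_1$ have no null vectors. Then $L^{-1}$ is bounded independently of $p$. Appendix A proves this and shows that every regular MSA solution is nondegenerate.

The derivatives $Y^{(j)}=\partial_\lambda^jY|_{\lambda=0}$, for $j=1,2,3$, obey

$$LY^{(j)}=B_j,\qquad B_j=\partial_\lambda^j\,T_\lambda\Big(\sum_{i<j}\lambda^iY^{(i)}/i!\Big)\Big|_{\lambda=0}.\tag{12}$$

The sources require only power series algebra. One expands Eq. (4) at fixed $x$, where the step does not move, and then Eqs. (7) and (2) at fixed $q$. Once the $Y^{(j)}$ are known, the same expansion of Eq. (4) gives the coefficients in Eq. (8). Appendix B justifies these operations.

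For example, when $\zeta=\sigma^2$ the first-order change of $y_{\alpha\beta}$ is $\xi_\alpha\tau_b+\xi_\beta\tau_a$, where

$$\widetilde{(L_1\tau)}_b=-2\pi\sigma_2^0\sum_a\rho_a^0\,\sigma^0_{2a}\,g^0_{2a}\,\frac{\sin q\sigma^0_{2a}}{q}\,\tilde h^0_{ab}-2z_2^0\,\tilde v\,\Big(z_b^0+\sum_a\rho_a^0z_a^0\tilde h^0_{ab}\Big).$$

Here $g^0_{ab}$ is the contact value of $1+h^0_{ab}$.

The derivatives of Eq. (6) are polynomials in $\xi_\alpha$ and the moments of $\xi$, and a sum over an internal index turns a power of $\xi$ into a moment. By induction, the terms of order $j$ are polynomials in $\xi_\alpha$, $\xi_\beta$, $\langle\xi^2\rangle$ and $\langle\xi^3\rangle$, of total degree $j$ in $\xi$. This proves the second form of Eq. (8).

By Eq. (11), $L_1$ must be inverted for the coefficients of

$$\xi,\qquad\xi^2-\langle\xi^2\rangle,\qquad\xi^3-\langle\xi^3\rangle,\qquad\xi\langle\xi^2\rangle,$$

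and $L_0$ for those of $\langle\xi^2\rangle$ and $\langle\xi^3\rangle$. These six linear problems serve for every distribution with the same reference mixture and the same $\zeta$.

### C. Accuracy and sum rules

**Result 1.** *Let the reference solution be regular and nondegenerate. There are constants $\epsilon_0>0$ and $K$ such that, for every distribution with $\epsilon\le\epsilon_0$, the $p$-component equations have a unique regular solution near the reference one. For all $q>0$ and all form factors,*

$$\left|R^{\rm GE}(q)-R(q)\right|\le K\mu^4\,R(q).\tag{13}$$

*The matrix $S^{\rm GE}(q)$ is positive definite. With $\mathbf z=(\sqrt{\rho_\alpha}\,z_\alpha)$, it satisfies*

$$S^{\rm GE}\mathbf z=O(q^2),\qquad\mathbf z^TS^{\rm GE}\mathbf z=\frac{q^2}{4\pi L_B}+O(q^4)\qquad(q\to0).\tag{14}$$

Eqs. (14) are local electroneutrality around every component and the second-moment condition of Stillinger and Lovett [15]. For a narrow Schulz distribution, Eq. (13) is a relative error $O(s^4)$. It holds even at form factor minima and at contrast match points.

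*Proof.* Existence and uniqueness follow from Lemma 1 in Appendix A. Appendix B proves the central estimate

$$\int\left|\psi_{\alpha\beta}-\psi^{\rm GE}_{\alpha\beta}\right|dx\le Kw_{\alpha\beta}^4,\qquad w_{\alpha\beta}=\mu+|\xi_\alpha|+|\xi_\beta|.\tag{15}$$

The Coulomb terms cancel in $\Delta_{\alpha\beta}=\sqrt{\rho_\alpha\rho_\beta}\,(\tilde c_{\alpha\beta}-\tilde c^{\rm GE}_{\alpha\beta})$. The operator norm of this matrix therefore obeys

$$\|\Delta\|\le2K\Big(\sum_{\alpha\beta}\rho_\alpha\rho_\beta w_{\alpha\beta}^8\Big)^{1/2}\le2K\rho\,(3\mu)^4 .$$

Let $t$ be $K_0$ times the last bound, and choose $\epsilon_0$ so that $t\le1/2$. By Eq. (5), $S^{-1}\ge1/K_0$, so $-tS^{-1}\le\Delta\le tS^{-1}$. Since $S^{\rm GE}=(S^{-1}+\Delta)^{-1}$,

$$\frac{S}{1+t}\le S^{\rm GE}\le\frac{S}{1-t}.$$

This proves positivity and Eq. (13).

Next, $(S^{\rm GE})^{-1}=Q+\tilde v\,\mathbf z\mathbf z^T$ with $Q$ bounded, so

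$$\tilde v\,\mathbf z\,(S^{\rm GE}\mathbf z)^T=1-QS^{\rm GE}.$$

The right side is bounded, which gives $S^{\rm GE}\mathbf z=O(q^2)$. Applying the same identity to $\mathbf z$ gives $\tilde v\,\mathbf z^TS^{\rm GE}\mathbf z=1+O(q^2)$, the second relation in Eq. (14). ∎

Higher orders can be reached with the same two operators $L_0$ and $L_1$, at the price of handling $p\times p$ matrices. Start from the reference solution and iterate

$$Y\ \longmapsto\ Y-L^{-1}\left[Y-T_1(Y)\right].\tag{16}$$

This is a two-grid iteration in the sense of Ref. [16]. By the proof of Lemma 1, $k$ steps leave an error of at most $(K\epsilon)^{k+1}$ in $Y$. The argument above turns this into a uniform relative error $O(\epsilon^{k+1})$ in the intensity computed from Eqs. (4) and (2).

### D. Broad distributions

Consider a fixed distribution on any compact interval of positive diameters, and cut the interval into $n$ equal size classes. Use Eq. (6) within each nonempty class. The reference now has at most $n+1$ components. The construction is otherwise unchanged, with one operator $L_1$ per class and a matrix of order at most $8n+3$ in Eq. (9).

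**Result 2.** *Suppose the polydisperse equations have a regular solution at which $1-T'$ has a bounded inverse, and that $Y_{\alpha\beta}$ depends continuously on the diameters, both in the norm $\|\cdot\|_2$ of Appendix A. Then, for all large $n$, the reference has a nondegenerate solution for which*

$$|R^{\rm GE}-R|\le K'n^{-4}R.$$

*The constant $K'$ is independent of $n$, $q$ and the form factors. Positivity and Eqs. (14) still hold.*

*Proof.* For all $\lambda\in[0,1]$, the diameters and valencies lie within $O(1/n)$ of the actual ones. Lemma 1, centred on the actual solution, gives a solution for each $\lambda$, with $(1-T')^{-1}$ bounded uniformly in $n$.

We must check that the solution at $\lambda=0$ depends only on the classes. By continuity, the class average $\bar Y$ of the actual solution tends to that solution as $n\to\infty$. Run the iteration (16) for $T_0$, starting from $\bar Y$, with $L=1-T_0'(\bar Y)$. By Eq. (11) every iterate depends only on the classes. For large $n$ the iteration converges inside the ball of uniqueness, so its limit is the solution in question.

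Appendix B now applies with the constant weight $w=1/n$. The proof of Result 1 completes the argument. ∎

## V. Comparison with earlier approximations

We take a narrow Schulz distribution with $\zeta=\sigma^2$ and a regular, nondegenerate reference. The *uniform error* $\mathcal E$ of a method is the supremum of its error in $S_M$ over wave vectors and form factors. Eqs. (5) and (13) give $\mathcal E^{\rm GE}=O(s^4)$.

### A. Scaling and decoupling approximations

The SA sets $\tilde h_{\alpha\beta}(0)=(\sigma_{\alpha\beta}/\sigma^0_{ab})^3\,\tilde h^0_{ab}(0)$. Its reference diameter is $\langle\sigma^3\rangle^{1/3}$, which differs from ours by $O(s^2)$. By Lemma 1 this does not affect first-order terms.

Local electroneutrality of the reference gives

$$\rho_1^0z_1^0\,\tilde h^0_{21}(0)=-z_2^0S^0_{22}(0),\qquad\rho_2^0\,\tilde h^0_{22}(0)=S^0_{22}(0)-1.$$

We also have $z_\alpha=z_2^0(1+2\xi_\alpha)+O(\xi_\alpha^2+s^2)$. The total charge of a macroion and its screening cloud is therefore

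$$z_\alpha+\sum_\beta\rho_\beta z_\beta\tilde h^{\rm SA}_{\alpha\beta}(0)=\frac{z_2^0\xi_\alpha}{2}\left[1-3\,\frac{\sigma_2^0-\sigma_1^0}{\sigma_2^0+\sigma_1^0}\,S^0_{22}(0)\right]+O(\xi_\alpha^2+s^2).\tag{17}$$

The exact value is zero, since the proof of Eq. (14) applies equally to $S$.

By Eq. (1), the supremum over form factors of the error in $S_M$ is the operator norm of $S^{\rm SA}-S$. Letting $q\to0$ gives

$$\mathcal E^{\rm SA}\ge\frac{|S^{\rm SA}(0)\,\mathbf z|}{|\mathbf z|}\ge\text{const}\times s,$$

with a positive constant unless the bracket in Eq. (17) vanishes.

The extended decoupling approximation of Ref. [8] omits the dilation. Its leading term in Eq. (17) is $2z_2^0\xi_\alpha$, so its uniform error is always at least of order $s$. Both approximations thus leave individual macroions imperfectly screened, although their errors can be smaller for particular form factors.

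### B. Histograms

Consider any histogram with a fixed number $n$ of macroion diameters inside the window, the same reference mixture, and relative variance at most $s^2$. This includes the Gaussian quadratures of Ref. [9]. Let its equations be solved exactly.

**Result 3.** *Take homogeneous spherical macroions and contrast-matched microions. If $g^0_{22}\ne0$, as is always the case in the HNC closure, then for small enough $s$*

$$\sup_q\left|S_M^{\rm hist}-S_M\right|\ge0.2\times64^{-n}\,\rho_2^0(\sigma_2^0)^3\,|g^0_{22}|\;s^2.\tag{18}$$

*Proof.* By Eq. (4) and the bound on $\|Y\|_4$ in Appendix B, $H''$ is a function of bounded variation plus delta functions at $\pm\sigma_{\alpha\beta}$. Their weights are $-2\pi\sigma_{\alpha\beta}g_{\alpha\beta}$, where $g_{\alpha\beta}$ is the contact value. Hence, uniformly in $\alpha$ and $\beta$,

$$\tilde h_{\alpha\beta}=4\pi\sigma_{\alpha\beta}\,g_{\alpha\beta}\,\frac{\cos q\sigma_{\alpha\beta}}{q^2}+O(q^{-3}).$$

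For macroions, Eq. (B2) gives $g_{\alpha\beta}=g^0_{22}+O(w_{\alpha\beta})$. Up to a common factor, the form factors are $\cos(q\sigma_\alpha/2)+O(|\xi_\alpha|+1/q)$.

Put $\varphi(q)=\langle e^{iq\sigma}\rangle$ and $q_0=3/(s\sigma_2^0)$. For either mixture, when $q\ge q_0$ and $\mathrm{Re}\,\varphi\ge-1/2$, Eq. (1) becomes

$$S_M-1=\frac{2\pi\rho_2^0\sigma_2^0g^0_{22}}{q^2}\left[1+\mathrm{Re}\,\varphi-\frac{(\mathrm{Im}\,\varphi)^2}{1+\mathrm{Re}\,\varphi}+o(1)\right],\tag{19}$$

where $o(1)$ vanishes uniformly as $s\to0$.

For the Schulz distribution,

$$|\varphi|=\left[1+(q\sigma_2^0s^2)^2\right]^{-1/(2s^2)}+o(1)<0.1\qquad(q\ge q_0).$$

Its bracket in Eq. (19) is thus at most $1.1+o(1)$.

For the histogram we use Dirichlet's approximation theorem: given $n$ real numbers, there is an integer $1\le k\le8^n$ whose products with all of them lie within $1/8$ of integers. Apply it to the numbers $q_0\sigma_\alpha/2\pi$. At $q=kq_0$, every phase $q\sigma_\alpha$ lies within $\pi/4$ of a multiple of $2\pi$. Then $\mathrm{Re}\,\varphi\ge1/\sqrt2$ and $(\mathrm{Im}\,\varphi)^2\le1/2$, so the bracket is at least $\sqrt2-o(1)$.

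Subtracting the two expressions and using $q\le8^nq_0$ gives Eq. (18). ∎

## VI. Concluding remarks

The GE needs the same single nonlinear calculation as the SA, followed by six linear ones. For narrow Schulz distributions the methods compare as follows.

| Method | Nonlinear problem | Uniform error in $S_M$ |
|---|---|---|
| Extended decoupling [8] | binary | at least of order $s$ |
| Scaling [8] | binary | generically at least of order $s$ |
| Histogram [9], fixed $n$ | $n+1$ components, for each distribution | at least of order $s^2$ |
| Gap expansion, Eq. (9) | binary | $O(s^4)$ |

These statements have several limits.

- They bound the error due to polydispersity within a given closure, and say nothing about the error of the closure itself.
- Nondegeneracy is proved for the MSA but is a hypothesis for the HNC. It can be expected to fail at the boundary of the HNC no-solution region [17].
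- The comparison with histograms concerns the uniform error. At one fixed $q$, a Gaussian histogram with several nodes may be more accurate than Eq. (9).
- Unlike the SA, the GE satisfies the core condition only approximately.
- We have not evaluated $K$ or $\epsilon_0$, and we report no numerical tests. Whether the binary reference suffices at $s=0.3$, or the size classes of Section IV D are needed, remains to be determined.

## Appendix A: Existence and stability of the solution

**Norms.** For any integer $k$, let $\|A\|_k$ be the total variation of the measure $(1+d/dr)^kA$. For $k\ge0$ this is equivalent to $\sum_{i\le k}\int|A^{(i)}|$, with the highest derivative allowed to be a measure. These norms are translation invariant and increase with $k$. Reflection and multiplication by a smooth cutoff are bounded in each of them. Moreover,

$$\|A*B\|_{k+l}\le\|A\|_k\|B\|_l,\qquad\|A'\|_{k-1}\le2\|A\|_k,\qquad\sup|A|\le\|A\|_1.\tag{A1}$$

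For a matrix we take the largest norm of its entries. The product of Section IV B then obeys the first inequality with an extra factor $\rho$. We adjoin a unit $1$ to this product.

**The OZ map.** Sum the Coulomb chains by defining $D=1+G$, where

$$\tilde G_{\alpha\beta}=-z_\alpha z_\beta\,\frac{4\pi L_B\omega^2}{q^2+4\pi L_B\omega^2\sum_\nu\rho_\nu z_\nu^2}.$$

The denominator never vanishes. Thus $G$ is smooth, rapidly decreasing, and a smooth function of the valencies.

Eq. (2) becomes $1+H=UD$, with $U=(1-DC)^{-1}$. Using $U=1+DC+DCUDC$, we obtain

$$Y=G+GC+CG+GCG+DCUDCD.\tag{A2}$$

At a regular solution $U=1+C+HC$ is bounded in $\|\cdot\|_0$, and a Neumann series keeps it bounded nearby. Each term in Eq. (A2) contains either $G$ or two factors $C$. So, for $k\ge1$, Eq. (A2) is a smooth map from $C$ in the norm $k$ to $Y$ in the norm $2k$.

**The closure map.** Since $\Phi(y)/y^2$ is smooth, for bounded $u$ and $|r|\ge\sigma_{\min}/2$ we have

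$$|\partial_r^l\partial_u^kN|\le K\,|u|^{\max(2-k,0)}/|r|.\tag{A3}$$

Also, $\int|C|\le\int|rC'|$. We allow the step in Eq. (4) to be replaced by a smooth monotone $\theta_\eta$, with $\theta_\eta(x)+\theta_\eta(-x)=1$, which equals $\theta$ for $|x|\ge\eta$. Here $\eta<\ell/2$.

When $\|Y\|_2$ is bounded, $Y'$ is bounded, integrable and of bounded variation. Eqs. (4) and (A3) then give, uniformly in $\eta$,

$$\|C\|_2\le K,\qquad\|M(E)\|_2\le K\|E\|_2.\tag{A4}$$

Now change $Y$ by $\Delta Y$, move the step by $\Delta\sigma$, and smooth it over a width $\eta$. The last two operations alter a bounded integrand on a set of length $O(|\Delta\sigma|+\eta)$. With $d=\|\Delta Y\|_2+|\Delta\sigma|+\eta$, it follows that

$$\|\Delta C\|_1\le Kd,\qquad\|\Delta M(E)\|_1\le Kd\,\|E\|_2.\tag{A5}$$

If $h$ and $c^s$ are bounded and integrable, then $\|H\|_1$ and $\|C\|_1$ are finite. Eqs. (A2) and (A4) show that such a solution is regular.

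**Lemma 1.** *Let $Y^\circ$ be a regular solution at which $L=1-T'$ is invertible in $\|\cdot\|_2$. Change the diameters and valencies by at most $d$, and take $\eta\le d$. For small $d$ there is a solution within $Kd$ of $Y^\circ$, unique in a ball of fixed radius. Its $T'$ differs from the original one by at most $Kd$. The constants depend on bounds for $Y^\circ$, $H^\circ$ and $L^{-1}$, but not on $p$.*

*Proof.* Eq. (A5), with Eq. (A2) for $k=1$, shows that $T$ and $T'$ are Lipschitz in $Y$ and in the parameters, in the norm $\|\cdot\|_2$. The map $Y\mapsto Y-L^{-1}[Y-T(Y)]$ therefore moves $Y^\circ$ by $O(d)$. Its derivative has norm $O(d+\|Y-Y^\circ\|_2)$. The contraction principle gives the claims. ∎

The same contraction shows that the solutions with smoothed and sharp steps differ by $O(\eta)$.

**Nondegeneracy.** For finitely many components, $M$ is compact from the norm 2 to the norm 1. Indeed, bounded sets of functions of bounded variation are locally precompact in $L^1$, and $|rm|\le K|Y'|\to0$ at infinity. By Eq. (10), $T'$ is compact. The Fredholm alternative makes $L_0$ and $L_1$ invertible when they have no null vectors. The projections in Eq. (11) have norm at most 4, so $L^{-1}$ is bounded independently of $p$.

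For the MSA we use a convexity argument of the kind known from uniqueness proofs [18]. Label the reference macroions as two identical components, so that both $L_0$ and $L_1$ occur in $L$. A null vector gives a variation $\delta c$ that vanishes outside the cores and a variation $\delta h$ that vanishes inside them. With $X_{\alpha\beta}=\sqrt{\rho_\alpha\rho_\beta}\,\delta\tilde c_{\alpha\beta}$, Parseval's identity gives

$$0=\sum_{\alpha\beta}\rho_\alpha\rho_\beta\int\delta c_{\alpha\beta}\,\delta h_{\alpha\beta}\,d^3r=\int\mathrm{Tr}(XSXS)\,\frac{d^3q}{(2\pi)^3}.$$

Since $S>0$, it follows that $X=0$, and the null vector is zero.

## Appendix B: The fourth-order remainder

We first take $\eta>0$. The closure map is then smooth in $(\lambda,Y)$ in every norm $k\ge2$. The implicit function theorem and repeated use of Eq. (A2) show that the solution is smooth in $\lambda$ in all these norms. We derive bounds independent of $\eta$, and let $\eta\to0$ at the end.

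### 1. Weights and grades

Since $w_{\alpha\nu}$ and $w_{\nu\beta}$ are at most $w_{\alpha\beta}+|\xi_\nu|$, Minkowski's inequality gives

$$\sum_\nu\rho_\nu w_{\alpha\nu}^i w_{\nu\beta}^k\le16\rho\,w_{\alpha\beta}^{i+k}\qquad(i+k\le4).\tag{B1}$$

For $j\le4$, consider the weighted norm $\max_{\alpha\beta}w_{\alpha\beta}^{-j}\|E_{\alpha\beta}\|_2$. The class averages in Eq. (11) are bounded in this norm, and hence so is $L^{-1}$. By Eqs. (A5) and (B1), $T'$ changes by $O(\epsilon+\eta)$ in this norm as well. Thus $(1-T')^{-1}$ is uniformly bounded in it for $0\le\lambda\le1$.

We say that a family $A(\lambda)$ has *grade $k$ up to order $j$* if, at the value of $\lambda$ considered,

$$\|\partial_\lambda^iA_{\alpha\beta}\|_{k-i}\le Kw_{\alpha\beta}^i\qquad(0\le i\le j).$$

By Eqs. (A1), (B1) and the Leibniz rule, grades add under products. Smooth cutoffs preserve the grade. So does translation by $\sigma_{\alpha\beta}(\lambda)$, because $\partial_\lambda\sigma_{\alpha\beta}=O(w_{\alpha\beta})$. By Eq. (6), $G$ has every grade.

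Let $\kappa$ be a smooth cutoff around contact. It is a function of $|r|-\sigma_{\alpha\beta}$, equal to 1 within $\ell$ of zero and to 0 beyond $2\ell$. We shall prove

$$\|\partial_\lambda^iY_{\alpha\beta}\|_{4-i}+\|\kappa\,\partial_\lambda^iY_{\alpha\beta}\|_{5-i}\le Kw_{\alpha\beta}^i,\qquad0\le i\le4.\tag{B2}$$

The second term says that $Y$ has one extra derivative near contact. This is what makes fourth order possible.

### 2. The closure step

**Lemma 2.** *Suppose a family $Y$ satisfies Eq. (B2) for $i\le j\le4$. Then the functions obtained from Eq. (4) satisfy*

$$\|\partial_\lambda^i\psi_{\alpha\beta}\|_{\min(2,4-i)}\le Kw_{\alpha\beta}^i\qquad(i\le j).\tag{B3}$$

*Up to order $j$, $C$ has grade 2 and $(1-\kappa)C$ has grade 4. The second term of Eq. (B2) is needed only when $j=4$.*

*Proof.* Work on the half-line $r=\sigma+x>-2\ell$, which contains the support of $\chi$. Put $u(x,\lambda)=Y'(\sigma+x)$, so that

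$$C'(\sigma+x)=[1-\theta_\eta(x)]\,(2\pi r-u)+\theta_\eta(x)\,N(r,u).\tag{B4}$$

The step is now independent of $\lambda$. Each $\lambda$ derivative contributes a factor $w$, which we leave implicit.

By hypothesis, derivatives of $u$ in $(x,\lambda)$ of total order at most 3 are integrable. Those of order at most 2 are also bounded.

By Eq. (A3), each term in a derivative of $N(r,u)$ is bounded by $K/r$ times a product of at least two factors, each of them $u$ or a derivative of $u$. Up to total order 4, at most one factor has order 3 or more. Each term is therefore integrable with weight $1+|r|$, unless it contains a fourth derivative of $u$. The core term in Eq. (B4) is linear and lives on a bounded interval, so the same holds for it. Because of the weight, integration from $x=+\infty$ turns these terms into integrable functions.

For $i\le2$ we may also take one $x$ derivative of the step. It multiplies a bounded function, and $\int|\theta_\eta'|=1$. This proves Eq. (B3) for $i\le3$.

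For $i=4$ the only remaining term is $m\,\partial_\lambda^4u$, which we split in two.

- The part $\kappa m\,\partial_\lambda^4u$ has compact support and is integrable, by the second term of Eq. (B2).
- For the other part put $m_1=(1-\kappa)m$ and $J=\partial_\lambda^4[Y(\sigma+x)]$. Then $m_1\partial_\lambda^4u=(m_1J)'-m_1'J$. Here $J$ is integrable. Both $m_1$ and $(1+|r|)m_1'$ are bounded, by Eq. (A3) and because $1-\kappa$ vanishes where the step varies.

Both parts have integrable primitives, which proves Eq. (B3) for $i=4$.

After multiplication by $1-\kappa$, no derivative of the step occurs. The same estimates then bound all mixed derivatives of $(1-\kappa)\psi$ of total order at most 4. Translating back to the variable $r$ gives the stated grades. ∎

The splitting used for $i=4$ also shows that

$$\|M(E)\|_0\le K\left(\|E\|_0+\|\kappa E\|_1\right).\tag{B5}$$

### 3. The OZ step

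**Lemma 3.** *Suppose that $U$ is bounded, and that up to order $j$ the family $C$ has grade 2 and $(1-\kappa)C$ has grade 4. Then the $Y$ given by Eq. (A2) satisfies Eq. (B2) for $i\le j$.*

*Proof.* Repeated use of $\partial_\lambda U=U\,\partial_\lambda(DC)\,U$ shows that $U$ has grade 0. Eq. (A2) then gives $Y$ grade 4, and so $H=Y+C$ has grade 2.

Since $UD=1+H$, we can write

$$Y=CC+CHC+(\text{terms containing }G).$$

Split each factor of $CC$ into $\kappa C+(1-\kappa)C$. All terms of $Y$ then have grade 6, except possibly $(\kappa C)(\kappa C)$.

The contribution of component $\nu$ to this last term is supported within $4\ell$ of the points

$$\pm(\sigma_{\alpha\beta}+\sigma_\nu),\qquad\pm(\sigma_\alpha-\sigma_\beta)/2.$$

Their distances from the nearer of $\pm\sigma_{\alpha\beta}$ are $\sigma_\nu$ and $\min(\sigma_\alpha,\sigma_\beta)$, both at least $10\ell$. The term therefore vanishes on the support of $\kappa$, and $\kappa Y$ has grade 6.

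Finally, $\kappa\,\partial_\lambda^iY$ differs from $\partial_\lambda^i(\kappa Y)$ by cutoffs times lower derivatives of $Y$. These are bounded in the norm $5-i$ because $Y$ has grade 4. ∎

### 4. Induction

At order zero, Eqs. (A4) and (A2) bound $\|Y\|_4$. Lemmas 2 and 3 then give Eq. (B2) for $i=0$.

Assume Eq. (B2) for $i<j\le4$, and fix any $\lambda\in[0,1]$. Differentiating $Y=T_\lambda(Y)$ gives

$$\partial_\lambda^jY=B_j+E,\qquad E=T'\partial_\lambda^jY.$$

Here $B_j$ is defined as in Eq. (12), with the Taylor polynomial of degree $j-1$ taken about the chosen $\lambda$. At that point the polynomial satisfies Eq. (B2) up to order $j$, since its $j$th derivative is zero. Lemmas 2 and 3 give

$$\|B_j\|_{4-j}+\|\kappa B_j\|_{5-j}\le Kw^j.$$

By Eqs. (B5), (10) and (B1), $\|T'B_j\|_2\le Kw^j$. Since $(1-T')E=T'B_j$, we obtain $\|E\|_2\le Kw^j$. This completes the step for $j=3$ and $j=4$.

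For $j=1$ and $j=2$ we have so far $\|\partial_\lambda^jY\|_2\le Kw^j$. Eqs. (A4) and (10) then give $\|E\|_4\le Kw^j$, which completes the step.

Eqs. (B2) and (B3) therefore hold through fourth order, uniformly in $\lambda$ and $\eta$.

### 5. Removal of the smoothing

As $\eta\to0$, $Y$ and $\psi$ converge in $\|\cdot\|_0$, uniformly in $\lambda$, by Appendix A. Their fourth $\lambda$ derivatives stay bounded in that norm. Apply the interpolation inequality

$$\sup\|f^{(i)}\|\le K\left[\sup\|f\|+(\sup\|f\|)^{1-i/4}(\sup\|f^{(4)}\|)^{i/4}\right]$$

to the difference of two smoothed solutions. It shows that the first three $\lambda$ derivatives converge too. Taylor's formula, with Eq. (B3) for $i=4$, passes to the limit and gives Eq. (15).

It remains to identify the limiting coefficients. Interpolation in $r$, with Eq. (B2), shows for $i\le3$ that $\partial_\lambda^iY$ converges in the norm $3-i$ and $\kappa\,\partial_\lambda^iY$ in the norm $4-i$. Hence $u$ and its first derivatives converge uniformly, while $\partial_\lambda^2u$, $\kappa\,\partial_\lambda^3u$ and $\partial_\lambda^3[Y(\sigma+x)]$ converge in $L^1$.

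Every term in the first three derivatives of Eq. (B4) therefore converges, with $m\,\partial_\lambda^3u$ split as in Lemma 2. The differentiated OZ equations converge at each $q$. So the limits satisfy Eq. (12) with the sharp step.

They are its only solutions for which $\|Y^{(j)}\|_0+\|\kappa Y^{(j)}\|_1$ is finite. A difference $E$ of two such solutions obeys $E=T'E$, so $\|E\|_2$ is finite by Eqs. (B5) and (10). Nondegeneracy then gives $E=0$.
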